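\documentclass[11pt,leqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathcal{D}^{2,2}(\R^N)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Short proofs for biharmonic scalar field equations]{Short proofs of regularity and existence for biharmonic scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brezis--Kato theorem for
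$$\Delta^2u=g(x,u)\qquad\text{in }\Om\subset\R^N,\quad N\geq5.$$
After multiplication by the $(N-4)$-th power of the distance to the boundary of a small ball, the localization error is bounded by a constant. One geometric series then yields any finite integrability exponent, without a bootstrap. An example shows that the $C^{3,\alpha}$ regularity stated by Mederski and Siemianowski fails under the Brezis--Kato growth condition alone, and we prove the sharp form of their statement. We also prove their theorem on ground states, exactly as stated, without approximating the functional and without the Poho\v{z}aev identity.
\end{abstract}

\maketitle

\section{Introduction}

Fourth order elliptic equations arise in the theory of plates and in other models of continuum mechanics; see \cite{GGS}. Many arguments for the Laplacian rest on truncating the solution, and these break down for $\Delta^2$, because truncation does not preserve $W^{2,2}$. One of them is the proof of the Brezis--Kato theorem \cite{BK}.

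Our first purpose is to prove the analogue of that theorem in a simple way for
\begin{equation}\label{eq}
\Delta^2u=g(x,u),\qquad x\in\Om.
\end{equation}
Throughout, $N\geq5$, $\Om\subset\R^N$ is any domain, $g:\Om\times\R\to\R$ is a Carath\'eodory function, and
$$p:=2^{**}=\frac{2N}{N-4}.$$
Weak solutions are functions $u\in W^{2,2}_\loc(\Om)$ that satisfy \eqref{eq} in the sense of distributions. The Brezis--Kato growth condition is
\begin{equation}\label{eq:BK}
|g(x,s)|\leq a(x)(1+|s|)\quad\text{for a.e. }x\in\Om\text{ and all }s\in\R,\qquad 0\leq a\in L^{N/4}_\loc(\Om).
\end{equation}
Van der Vorst \cite{VdV} treated linear equations on bounded domains. Mederski and Siemianowski \cite{MS} localized his method, and Siemianowski \cite{S} extended it to elliptic operators of order $2m$. In \cite{MS,S} the solution is multiplied by a smooth cut-off function and a boundary value problem is inverted. The commutator with the cut-off limits the gain of integrability, so the argument has to be repeated along a chain of exponents.

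One correction is needed first. Theorem 1.1 of \cite{MS} (we refer to the version of July 2021) asserts that \eqref{eq:BK} alone gives $u\in C^{3,\alpha}_\loc\cap W^{4,q}_\loc$ for all $\alpha<1$ and $q<\infty$. \emph{In this generality the assertion is false}: Example \ref{ex} exhibits an unbounded solution. The last step of the proof in \cite{MS} uses $g(\cdot,u)\in L^q_\loc$ for all $q<\infty$, which does not follow from \eqref{eq:BK}. The later paper \cite{S} claims this regularity only under a polynomial bound on $g$. We prove the following sharp form of the theorem.

\begin{theorem}\label{th:BK}
Let $u\in W^{2,2}_\loc(\Om)$ be a weak solution of \eqref{eq}, and let \eqref{eq:BK} hold, at least for $s=u(x)$.
\begin{itemize}
\item[(a)] We have $u\in L^q_\loc(\Om)$ for all $1\leq q<\infty$, and $u\in W^{4,q}_\loc(\Om)$ for all $1\leq q<N/4$.
\item[(b)] We have
\begin{equation}\label{eq:full}
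u\in C^{3,\alpha}_\loc(\Om)\cap W^{4,q}_\loc(\Om)\qquad\text{for all }0<\alpha<1\text{ and }1\leq q<\infty
\end{equation}
if and only if $g(\cdot,u)\in\bigcap_{q<\infty}L^q_\loc(\Om)$. In particular, \eqref{eq:full} holds if $|g(x,s)|\leq b(x)(1+|s|)^m$ for some $m\geq0$ and some $b\in\bigcap_{q<\infty}L^q_\loc(\Om)$.
\end{itemize}
\end{theorem}

Neither endpoint can be included in (a), again by Example \ref{ex}.

The earlier result closest to our proof is Li's local estimate for integral inequalities with a Riesz kernel \cite[Theorem 1.3]{Li}. It also yields the integrability in (a), and it rests on an a priori estimate over nested balls and an approximation argument. We do not use it. The idea of making one operator a contraction in two Lebesgue spaces is also known; see \cite{VdV} and the regularity lifting method in \cite{CL}. Distance weights are familiar from interior Schauder theory \cite{GT}. Our contribution is the use of the elementary inequality \eqref{eq:weight}: a weight whose power matches that of the fundamental solution turns the entire localization error into a constant. This removes the commutators, the boundary value problem, the chain of exponents and the nested balls.

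We now turn to the application for which the regularity theorem was designed in \cite{MS}. Let $\Om=\R^N$, and let $\D$ be the completion of $C_0^\infty(\R^N)$ for the scalar product $\langle u,v\rangle=\int_{\R^N}\Delta u\,\Delta v\,dx$, with norm $\|\cdot\|$. Let $g=g(s)$ be continuous with $g(0)=0$. Put $G(s)=\int_0^sg(t)\,dt$ and, with $y^+=\max\{y,0\}$,
$$G_\pm(s):=\int_0^1\big(\pm s\,g(\theta s)\big)^+\,d\theta .$$
Thus $G=G_+-G_-$, and $G_+$ is the function so denoted in \cite{MS}. The hypotheses, of Berestycki--Lions type \cite{BeL}, are:
\begin{itemize}
\item[$(g0)$] $|g(s)|\leq c(1+|s|^{p-1})$ for some $c>0$ and all $s\in\R$;
\item[$(g1)$] $G_+(s)/|s|^p\to0$ as $s\to0$;
\item[$(g2)$] $G(\xi_0)>0$ for some $\xi_0>0$;
\item[$(g3)$] $G_+(s)/|s|^p\to0$ as $|s|\to\infty$.
\end{itemize}
The energy and the Poho\v{z}aev manifold are
$$J(u):=\frac12\|u\|^2-\int_{\R^N}G(u)\,dx,\qquad
\cM:=\Big\{u\in\D\setminus\{0\}:\ \|u\|^2=p\int_{\R^N}G(u)\,dx\Big\}.$$
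By the Poho\v{z}aev identity \cite{MS,CCM}, every nontrivial solution in $\D$ with $G(u)\in L^1(\R^N)$ lies in $\cM$. This explains the name \emph{ground state} for a solution that minimizes $J$ on $\cM$; our proofs do not need the identity. The next statement is \cite[Theorem 1.3]{MS}.

\begin{theorem}\label{th:GS}
Assume $(g0)$--$(g3)$. Then $\inf_\cM J>0$, and \eqref{eq} has a weak solution $u_0\in\cM$ with $J(u_0)=\inf_\cM J$. This solution satisfies \eqref{eq:full} with $\Om=\R^N$.
\end{theorem}

Since $G_-(u)$ need not be integrable, the proof in \cite{MS}, following \cite{M}, first solves a family of regularized problems and then passes to the limit. It applies the regularity theorem and the Poho\v{z}aev identity at both stages. For the polyharmonic case see \cite{CCM}. We return instead to the method of Brezis and Lieb \cite{BL}, who add a compactly supported function to an optimizing sequence. Arkoudis and Smyrnelis \cite{AS} carried this out for $\Delta^2$ in dimension four, concluding by means of the Poho\v{z}aev identity. Here we take the added function to be a cut-off of \emph{minus the weak limit}. Compactness then follows from the strict convexity argument familiar from concentration-compactness \cite{Lions}, and the existence of $u_0$ is obtained with no regularity theory.

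Section \ref{sec:reg} contains the proof of Theorem \ref{th:BK} and the counterexample. Section \ref{sec:Lions} provides a nonvanishing lemma, which is used in Section \ref{sec:GS} to prove Theorem \ref{th:GS}. No result of \cite{MS,S} is used in the proofs.

\section{Local regularity and proof of Theorem \ref{th:BK}}\label{sec:reg}

Let $\Gamma(x)=\gamma|x|^{4-N}$, where $\gamma=\gamma(N)>0$, be the fundamental solution of $\Delta^2$. Besides the Sobolev embeddings, we use three textbook facts.
\begin{itemize}
\item \emph{Weyl's lemma} \cite[Section 4.4]{H}. A distribution $h$ with $\Delta^2h=0$ in an open set is smooth there.
\item \emph{The Hardy--Littlewood--Sobolev inequality} \cite[Chapter V, Theorem 1]{Stein}. If $\frac N{N-4}<s<\infty$ and $\frac1\sigma=\frac1s+\frac4N$, then $\|\Gamma*F\|_{L^s(\R^N)}\leq C(N,s)\|F\|_{L^\sigma(\R^N)}$.
\item \emph{The Calder\'on--Zygmund theorem} \cite[Chapters II and III]{Stein}. If $1<q<\infty$ and $F\in L^q(\R^N)$ has compact support, then $\Gamma*F\in W^{4,q}_\loc(\R^N)$.
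\end{itemize}
The last one is needed only to pass from integrability to differentiability.

\begin{proof}[Proof of Theorem \ref{th:BK}]
Put $f:=g(\cdot,u)$ and $U:=1+|u|$. Then $U\in L^p_\loc(\Om)$ by the Sobolev embedding, and $|f|\leq aU\in L^1_\loc(\Om)$ since $\frac4N+\frac1p<1$. By Weyl's lemma, in every ball $B'\subset\subset\Om$ we have
\begin{equation}\label{eq:rep}
u=\Gamma*(f\one_{B'})+h\qquad\text{with }h\in C^\infty(B').
\end{equation}

Fix $q\in(p,\infty)$ and $x_0\in\Om$. Let $B=B(x_0,r)$ and $B'=B(x_0,2r)\subset\subset\Om$, and define
$$Tv(x):=2^{N-4}\int_B\Gamma(x-y)a(y)v(y)\,dy,\qquad x\in B.$$
For $s\in\{p,q\}$, the Hardy--Littlewood--Sobolev and H\"older inequalities give
$$\|Tv\|_{L^s(B)}\leq 2^{N-4}C(N,s)\|a\|_{L^{N/4}(B)}\|v\|_{L^s(B)}.$$
We fix $r$ so small that $T$ has norm at most $\frac12$ on both $L^p(B)$ and $L^q(B)$. Since $h$ is bounded on $B$, \eqref{eq:rep} gives a constant $C$ such that
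\begin{equation}\label{eq:pot}
U(x)\leq C+\int_{B'}\Gamma(x-y)a(y)U(y)\,dy\qquad\text{for a.e. }x\in B.
\end{equation}

Let $d(x):=(r-|x-x_0|)^+$. Then $d(x)\leq d(y)+|x-y|\leq2\max\{d(y),|x-y|\}$, and hence
\begin{equation}\label{eq:weight}
d(x)^{N-4}\,\Gamma(x-y)\leq2^{N-4}\big(\Gamma(x-y)\,d(y)^{N-4}+\gamma\big).
\end{equation}
Multiply \eqref{eq:pot} by $d(x)^{N-4}$, apply \eqref{eq:weight}, and recall that $d=0$ outside $B$. For $w:=d^{N-4}U\in L^p(B)$ we obtain
$$w\leq M+Tw\quad\text{a.e. in }B,\qquad\text{where } M:=Cr^{N-4}+2^{N-4}\gamma\|aU\|_{L^1(B')}<\infty.$$
As $T$ preserves order, it follows that $w\leq M\sum_{j=0}^{n-1}T^j\one_B+T^nw$ for every $n$. Since $T^nw\to0$ in $L^p(B)$, we conclude that
$$0\leq w\leq M\sum_{j=0}^\infty T^j\one_B\qquad\text{a.e. in }B.$$
The series converges in $L^q(B)$. Therefore $w\in L^q(B)$, and so $u\in L^q(B(x_0,r/2))$. As $x_0$ and $q$ were arbitrary, $u\in L^q_\loc(\Om)$ for every finite $q$.

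For $1<q<\infty$, \eqref{eq:rep} and the Calder\'on--Zygmund theorem show that $f\in L^q_\loc(\Om)$ implies $u\in W^{4,q}_\loc(\Om)$. The converse is clear from \eqref{eq}. By H\"older's inequality, $|f|\leq aU\in L^q_\loc(\Om)$ for $q<N/4$, which completes (a). The equivalence in (b) follows as well, because $W^{4,q}_\loc\subset C^{3,1-N/q}_\loc$ for $q>N$. Finally, if $|f|\leq bU^m$ with $b$ as in (b), then $f\in L^q_\loc(\Om)$ for every finite $q$, by (a) and H\"older's inequality.
\end{proof}

\begin{example}\label{ex}
Let $\Om=B(0,\frac12)$ and $u(x)=\log|x|$. For $1\leq k\leq4$ we have $|D^ku|\leq C|x|^{-k}$ and $k<N$. Hence these pointwise derivatives are also distributional ones, and $u\in W^{2,2}(\Om)$. From $\Delta u=(N-2)|x|^{-2}$ we get
$$\Delta^2u=-\frac{2(N-2)(N-4)}{|x|^4}=V(x)u,\qquad V(x):=\frac{2(N-2)(N-4)}{|x|^4\log(1/|x|)}.$$
Since $N/4>1$,
$$\int_\Om V^{N/4}\,dx=C\int_0^{1/2}\frac{d\rho}{\rho\,(\log(1/\rho))^{N/4}}<\infty .$$
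So $g(x,s)=V(x)s$ satisfies \eqref{eq:BK}. However, $u\notin L^\infty_\loc(\Om)$, and $u\notin W^{4,N/4}_\loc(\Om)$ because $|x|^{-4}\notin L^{N/4}_\loc(\Om)$.
\end{example}

\section{A Lions-type lemma}\label{sec:Lions}

From now on integrals are taken over $\R^N$ unless indicated otherwise. Recall the Sobolev inequality $\|u\|_{L^p}+\|\nabla u\|_{L^{2N/(N-2)}}\leq C\|u\|$ in $\D$. By Rellich's theorem, a bounded sequence in $\D$ has a subsequence that converges weakly and almost everywhere.

The following lemma is of the type due to Lieb \cite{Lieb} and Lions \cite{Lions}; compare \cite[Section 4]{MS}. We prove it by comparing a function with its heat regularization, a device used for refined Sobolev inequalities in \cite{Ledoux}.

\begin{lemma}\label{lem:Lions}
Let $\Psi:\R\to[0,\infty)$ be continuous, with $\Psi(s)/|s|^p\to0$ as $s\to0$ and as $|s|\to\infty$. Let $(u_n)$ be bounded in $\D$, with $\inf_n\int\Psi(u_n)\,dx>0$. Then there are $y_n\in\R^N$ such that a subsequence of $u_n(\cdot+y_n)$ converges weakly in $\D$ to some $u\neq0$.
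\end{lemma}

\begin{proof}
For each $\eps>0$ there are $\delta,C_\eps>0$ with $\Psi(s)\leq\eps|s|^p+C_\eps\one_{\{|s|>2\delta\}}$. Taking $\eps$ small, we find $\delta,\mu>0$ such that $|\{|u_n|>2\delta\}|\geq\mu$ for all $n$.

Let $H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Since $0\leq1-e^{-t|\xi|^2}\leq t|\xi|^2$, Plancherel's theorem gives $\|v-H_t*v\|_{L^2}\leq t\|v\|$ for $v\in C_0^\infty(\R^N)$, and by density for $v\in\D$. Thus we can fix $t>0$ so small that
$$\big|\{|u_n-H_t*u_n|>\delta\}\big|\leq t^2\delta^{-2}\|u_n\|^2<\mu\qquad\text{for all }n.$$
Comparing the two measures, we find points $y_n$ with
$$\delta<|H_t*u_n(y_n)|=\Big|\int H_t(x)\,u_n(x+y_n)\,dx\Big|.$$
Since $H_t\in L^{p/(p-1)}(\R^N)$, every weak limit point $u$ of $u_n(\cdot+y_n)$ satisfies $|\int H_tu\,dx|\geq\delta$.
\end{proof}

\section{Proof of Theorem \ref{th:GS}}\label{sec:GS}

The definition of $G_\pm$, together with $(g1)$ and $(g3)$, gives
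\begin{equation}\label{eq:G}
0\leq G_\pm(\theta s)\leq G_\pm(s)\quad\text{for }0\leq\theta\leq1,\qquad G_+(s)\leq C|s|^p.
\end{equation}
Hence $I(v):=\int G(v)\,dx\in[-\infty,\infty)$ is defined for all $v\in\D$, and
$$S:=\sup\{I(v):\ \|v\|=1\}<\infty.$$
The dilation $v\mapsto v(\cdot/\lambda)$ multiplies $\|v\|^2$ by $\lambda^{N-4}$, and it multiplies both $I(v)$ and $\|v\|^p$ by $\lambda^N$. Therefore
\begin{equation}\label{eq:S}
I(v)\leq S\|v\|^p\qquad\text{for all }v\in\D.
\end{equation}
Moreover $S>0$. Indeed, let $v\in C_0^\infty(B(0,R+1))$ satisfy $0\leq v\leq\xi_0$ and $v=\xi_0$ on $B(0,R)$. Then $I(v)\geq G(\xi_0)|B(0,R)|-CR^{N-1}$, which is positive for large $R$ by $(g2)$.

\begin{lemma}\label{lem:max}
There is $u\in\D$ with $\|u\|=1$ and $I(u)=S$.
\end{lemma}

\begin{proof}
Take $u_n$ with $\|u_n\|=1$ and $S/2\leq I(u_n)\to S$. Then $\int G_+(u_n)\,dx\geq S/2$. By Lemma \ref{lem:Lions} we may assume, after translating and passing to a subsequence, that $u_n\weakto u\neq0$ and $u_n\to u$ a.e. Since $\int G_-(u_n)\,dx\leq\int G_+(u_n)\,dx\leq C$, Fatou's lemma gives $G_\pm(u)\in L^1(\R^N)$.

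Let $v\in\D$ have compact support $K$. The function $G(u_n+v)-G(u_n)$ vanishes outside $K$. For measurable $E\subset K$, $(g0)$ and H\"older's inequality give
$$\int_E|G(u_n+v)-G(u_n)|\,dx\leq C\int_E(1+|u_n|+|v|)^{p-1}|v|\,dx\leq C_v\|v\|_{L^p(E)},$$
with $C_v$ independent of $n$ and $E$. By Vitali's theorem, $I(u_n+v)-I(u_n)\to I(u+v)-I(u)$. Applying \eqref{eq:S} to $u_n+v$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:key}
S+I(u+v)-I(u)\leq S\big(1+2\langle u,v\rangle+\|v\|^2\big)^{p/2}.
\end{equation}

We choose $v=-\chi_Ru$, where $\chi_R=\chi(\cdot/R)$, $\chi\in C_0^\infty(\R^N)$, $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$. With $E_R=\{|x|\geq R\}$, H\"older's inequality yields
$$\|(1-\chi_R)u\|\leq\|\Delta u\|_{L^2(E_R)}+2\|\nabla\chi\|_{L^N}\|\nabla u\|_{L^{2N/(N-2)}(E_R)}+\|\Delta\chi\|_{L^{N/2}}\|u\|_{L^p(E_R)}.$$
So $v\to-u$ in $\D$ as $R\to\infty$. By \eqref{eq:G} we have $|G((1-\chi_R)u)|\leq(G_+(u)+G_-(u))\one_{E_R}$, so $I(u+v)\to0$. Writing $\tau:=\|u\|^2\in(0,1]$, we deduce from \eqref{eq:key} and \eqref{eq:S} that
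$$S\leq I(u)+S(1-\tau)^{p/2}\leq S\big(\tau^{p/2}+(1-\tau)^{p/2}\big).$$
Since $p>2$, this forces $\tau=1$, and then $I(u)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GS}]
Let $u$ be given by Lemma \ref{lem:max}, and let $v\in C_0^\infty(\R^N)$. The function $t\mapsto S\|u+tv\|^p-I(u+tv)$ is differentiable by $(g0)$ and dominated convergence. It is nonnegative by \eqref{eq:S} and vanishes at $t=0$. Hence
$$pS\langle u,v\rangle=\int g(u)v\,dx.$$
Put $\lambda:=(pS)^{-1/4}$ and $u_0:=u(\cdot/\lambda)$. Then $u_0$ is a weak solution of \eqref{eq}, and
$$\|u_0\|^2=\lambda^{N-4}=pS\lambda^N=pI(u_0),$$
so $u_0\in\cM$. Any $z\in\cM$ satisfies $\|z\|^2=pI(z)\leq\lambda^{-4}\|z\|^p$. As $p-2=\frac8{N-4}$, this means that $\|z\|^2\geq\lambda^{N-4}=\|u_0\|^2$. On $\cM$ we have $J=(\frac12-\frac1p)\|\cdot\|^2=\frac2N\|\cdot\|^2$. Consequently
$$\inf_\cM J=J(u_0)=\frac2N(pS)^{-(N-4)/4}>0.$$
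Finally, $(g0)$ gives $|g(u_0)|\leq a(1+|u_0|)$ with $a:=c(1+|u_0|^{p-2})$, and $a\in L^{N/4}_\loc(\R^N)$ because $(p-2)\frac N4=p$. Theorem \ref{th:BK}(b), with $m=p-1$ and $b$ constant, now gives \eqref{eq:full} for $u_0$.
\end{proof}

\end{document}
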